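\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\dual}{\rightsquigarrow}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Isomorphisms of shifted quantum affine algebras]{Isomorphisms and automorphisms of\\ shifted quantum affine algebras}
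\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for the shifted quantum affine algebras $U_q^\mu(\g)$, for every simple Lie algebra $\g$, every shift $\mu$ and every $q$ which is not a root of unity. The associative algebra determines the Dynkin diagram together with the shift, and it determines $q$ up to inversion (and up to sign in types $A_1$ and $B_n$). When no coordinate of $\mu$ vanishes, we find all isomorphisms and hence the full automorphism group. Both results rest on the fact that every isomorphism preserves the subalgebra generated by the Cartan--Drinfeld elements and the unshifted nodes. We prove this by comparing the extreme eigenvalues of conjugation by Drinfeld generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex simple Lie algebra $\g$ with set of Dynkin nodes $I$, and a number $q\in\C^\times$ of infinite order. To every coweight $\mu=(\mu_i)\in\Z^I$, Finkelberg--Tsymbaliuk \cite{FT} attached a \emph{shifted quantum affine algebra}. It is obtained from the Drinfeld presentation of the quantum loop algebra by multiplying one Cartan current at each node $i$ by $z^{\mu_i}$. These algebras map to quantized $K$-theoretic Coulomb branches, and their representations are closely related to those of quantum affine Borel algebras \cite{H,HN} and to cluster algebras \cite{GHL}. We write $U_q^\mu(\g)$ for the version in which the standard central units equal $1$, so that $U_q^0(\g)$ is the quantum loop algebra.

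Two basic problems arise for this family.
\begin{itemize}
\item[1.] When are $U_q^\mu(\g)$ and $U_p^\nu(\g')$ isomorphic as associative $\C$-algebras?
\item[2.] What are the algebra automorphisms of $U_q^\mu(\g)$?
\end{itemize}

The analogous problems for quantum groups of finite type have a long history. Hopf automorphisms were described by Chin--Musson \cite{CM}. All algebra automorphisms were found by Alev--Chamarie for $U_q(\mathfrak{sl}_2)$ \cite{AC} and by Yakimov for the positive part $U_q^+(\g)$ \cite{Y}. The dependence on $q$ was studied by Li--Yu \cite{LY} and Xi \cite{X}. Recently, Wang \cite{W} determined the action of arbitrary automorphisms of $U_q(\g)$ on its Cartan part and on its center, leaving the full group open. To our knowledge, neither problem has been answered for shifted quantum affine algebras.

A new difficulty appears in the affine setting. In finite type the Cartan part is spanned by units, so every automorphism preserves it. The Cartan--Drinfeld subalgebra $H\subset U_q^\mu(\g)$ has infinitely many further generators which are not units. For $\mu=0$ it is not preserved by the braid group action.

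Put $q_{ij}=q^{(\alpha_i,\alpha_j)}$, where short roots have square length $2$. Throughout, $p$ and $q$ are not roots of unity. Our first result answers Problem 1 for all shifts.

\begin{theorem}\label{thm:iso}
The algebras $U_q^\mu(\g)$ and $U_p^\nu(\g')$ are isomorphic if and only if there are a bijection $\pi:I\to I'$ and a sign $\delta$ such that
$$\mu_i=\nu_{\pi(i)}\quad\text{and}\quad q_{ij}=p_{\pi(i)\pi(j)}^{\,\delta}\qquad(i,j\in I).$$
The same holds for the algebras of \cite{FT} with their central units left free.
\end{theorem}

The second condition says that $\pi$ is an isomorphism of Dynkin diagrams and that $p=q^{\pm1}$, or $p=\pm q^{\pm1}$ in types $A_1$ and $B_n$. In particular, opposite or Weyl-conjugate shifts give non-isomorphic algebras unless a diagram symmetry relates them.

Our second result answers Problem 2 for every shift outside the coordinate hyperplanes. Section \ref{sec:standard} defines \emph{monomial automorphisms}, which rescale the Drinfeld generators, multiply them by units and translate their indices. It also defines two isomorphisms $\sigma,\iota:U_q^\mu(\g)\to U_{q^{-1}}^\mu(\g)$.

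\begin{theorem}\label{thm:aut}
Assume $\mu_i\neq0$ for all $i\in I$. Then every isomorphism between $U_q^\mu(\g)$ and an algebra $U_p^\nu(\g')$ is a composite of monomial automorphisms, relabellings of the nodes, and the maps $\sigma$ and $\iota$.
\end{theorem}

The resulting automorphism group is described in Corollary \ref{cor:group}. Both theorems are deduced from the following one.

\begin{theorem}\label{thm:levi}
Let $J=\{j\in I\mid\mu_j=0\}$, and let $U_J\subset U_q^\mu(\g)$ be generated by $H$ and the Drinfeld generators $x^\pm_{j,r}$ with $j\in J$. Every isomorphism $U_q^\mu(\g)\to U_p^\nu(\g')$ maps $U_J$ onto the corresponding subalgebra of $U_p^\nu(\g')$.
\end{theorem}

Here is the idea of the proof. Conjugation by a generator $a=x^\pm_{i,r}$ is diagonalizable, and we record its largest and smallest eigenvalues on an element $u$ by numbers $\Lambda^\pm(a,u)$. The element $a$ has a \emph{dual} $b$ satisfying $\Lambda^+(b,\cdot)=-\Lambda^-(a,\cdot)$. This relation involves only the ring structure, so isomorphisms respect it. Taking the dual twice translates the index $r$ by $\pm\mu_i$. The subalgebra $U_J$ is then detected by the boundedness of $\Lambda^+-\Lambda^-$ along these translations.

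\begin{rem}
The numbers $\Lambda^\pm$ are elementary analogues of the invariants $\Lambda(M,N)$ attached to $R$-matrices, and Lemma \ref{lem:dual} mirrors the behaviour of those invariants under duality \cite{KKOP}. Duals in monoidal categories attached to Coulomb branches are studied by Cautis--Williams \cite{CW}. We do not use these categories, since an abstract algebra isomorphism is not known to act on them.
\end{rem}

We do not determine the automorphism group when $J\neq\emptyset$. This leaves Problem 2 open for those shifts, which include the quantum loop algebra itself.

Section \ref{sec:alg} sets up the algebras, their standard isomorphisms and some centralizers. Section \ref{sec:Lambda} develops the invariants $\Lambda^\pm$. Section \ref{sec:iso} proves Theorems \ref{thm:levi}, \ref{thm:aut} and \ref{thm:iso}, in this order.

\section{Shifted quantum affine algebras and their Cartan--Drinfeld subalgebra}\label{sec:alg}

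This section collects the structural facts that we need. See \cite{FT,H} for background. All algebras are over $\C$, and $u\doteq u'$ means that $u\in\C^\times u'$.

\subsection{Definition of the algebras}

Let $C=(C_{ij})$, $\Delta$, $W$ and $Q$ be the Cartan matrix, root system, Weyl group and root lattice of $\g$. Write elements of $Q$ as $\beta=\sum_i\beta_i\alpha_i$. For $J\subset I$, the symbols $\Delta_J$, $W_J$ and $Q_J$ refer to the corresponding subdiagram. The cones spanned by the simple roots are $Q^+$ and $Q_J^+$.

Let $H=\C[K_i^{\pm1},h_{i,m}\mid i\in I,\ m\in\Z\setminus\{0\}]$, and put $K^\lambda=\prod_iK_i^{\lambda_i}$ for $\lambda\in Q$. Define $\phi^\pm_{i,m}\in H$ by
\begin{align*}
\phi_i^+(z)=\sum_m\phi^+_{i,m}z^m&=K_i\exp\Big(\sum_{m>0}h_{i,m}z^m\Big),\\
\phi_i^-(z)=\sum_m\phi^-_{i,m}z^m&=K_i^{-1}z^{\mu_i}\exp\Big(-\sum_{m>0}h_{i,-m}z^{-m}\Big),
\end{align*}
and set $\psi_{i,m}=\phi^+_{i,m}-\phi^-_{i,m}$.

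\begin{defn}
The algebra $U=U_q^\mu(\g)$ is generated by $H$ and the \emph{root generators} $x^\pm_{i,r}$, for $i\in I$ and $r\in\Z$, subject to
\begin{gather}
K_ix^\pm_{j,r}K_i^{-1}=q_{ij}^{\pm1}x^\pm_{j,r},\qquad
[h_{i,m},x^\pm_{j,r}]=\pm\frac{q_{ij}^m-q_{ij}^{-m}}{m}\,x^\pm_{j,r+m},\label{eq:Hx}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\psi_{i,r+s},\label{eq:pm}\\
x^\pm_{i,r+1}x^\pm_{j,s}-q_{ij}^{\pm1}x^\pm_{j,s}x^\pm_{i,r+1}
=q_{ij}^{\pm1}x^\pm_{i,r}x^\pm_{j,s+1}-x^\pm_{j,s+1}x^\pm_{i,r},\label{eq:quad}\\
\Sym_{r_1,\dots,r_N}\sum_{l=0}^Nc_l\,x^\pm_{i,r_1}\cdots x^\pm_{i,r_l}\,x^\pm_{j,s}\,x^\pm_{i,r_{l+1}}\cdots x^\pm_{i,r_N}=0.\label{eq:serre}
\end{gather}
In \eqref{eq:serre} we have $i\ne j$, $N=1-C_{ij}$ and $\sum_lc_lt^l=\prod_{l=0}^{N-1}(t-q_{ij}q_{ii}^l)$.
\end{defn}

We have absorbed the usual factors $q_i-q_i^{-1}$ into the generators. In \cite{FT,H}, the series $\phi_i^-(z)$ is further multiplied by a free central unit.

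The algebra $U$ is $Q$-graded, with $x^\pm_{i,r}$ of weight $\pm\alpha_i$. Let $U^\pm$ be generated by the $x^\pm_{i,r}$. For any $J\subset I$, let $U_J$ be generated by $H$ and the $x^\pm_{j,r}$ with $j\in J$.

The \emph{shuffle algebra} consists, in weight $\beta\in Q^+$, of the rational functions in variables $z_{i,1},\dots,z_{i,\beta_i}$ ($i\in I$) which are symmetric in the variables of each colour $i$. Its product is
$$R*R'=\sum R(A)R'(B)\prod_{z\in A,\,w\in B}\zeta(z,w),\qquad \zeta(z,w)=\frac{q_{ij}z-w}{z-w}.$$
Here $i$ and $j$ are the colours of $z$ and $w$, and the sum runs over the splittings $A\sqcup B$ of the variables with the appropriate sizes in each colour.

We use the following known facts.

\begin{theorem}\label{thm:known}\leavevmode
\begin{itemize}
\item[(i)] {\rm(\cite[Section 5]{FT}, \cite[Section 3]{H})} Multiplication $U^-\otimes H\otimes U^+\to U$ is bijective. The algebras $U^\pm$ are defined by \eqref{eq:quad} and \eqref{eq:serre}, so they do not depend on $\mu$.
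\item[(ii)] {\rm(\cite{NT}, see also \cite[Section 2]{HN})} The assignment $x^+_{i,r}\mapsto z_{i,1}^r$ defines an embedding $\Upsilon$ of $U^+$ into the shuffle algebra.
\item[(iii)] {\rm(\cite{B,BK})} The quantum loop algebra has a PBW filtration whose associated graded algebra is a skew polynomial algebra in $q$-commuting variables, some of which are inverted.
\item[(iv)] {\rm(see \cite[Section 9]{H})} For $m\neq0$, the matrix $(q_{ij}^m-q_{ij}^{-m})_{i,j\in I}$ is invertible.
\end{itemize}
\end{theorem}

By (iv), the span of the $h_{i,m}$ for a fixed $m$ has a basis $(\tilde h_{i,m})_{i\in I}$ with
$$[\tilde h_{i,m},x^\pm_{j,r}]=\pm\delta_{ij}x^\pm_{j,r+m}.$$

\begin{lem}\label{lem:units}
The algebra $U$ is a domain, and its units are the $cK^\lambda$ with $c\in\C^\times$ and $\lambda\in Q$. Its weight spaces are the joint eigenspaces for conjugation by units.
\end{lem}

\begin{proof}
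By Theorem \ref{thm:known}(iii), the tensor square of the quantum loop algebra is a domain. Hence so is $U^-\otimes U^+$. Filter $U$ by the number of root generators. The associated graded algebra is a union of iterated Ore and skew Laurent extensions of $U^-\otimes U^+$, so it is a domain. Thus $U$ is a domain and its units lie in $H$. The last claim holds because the characters $\lambda\mapsto q^{(\lambda,\beta)}$ are distinct.
\end{proof}

\subsection{Standard isomorphisms}\label{sec:standard}

Each map below is checked directly on the relations.

A bijection $\pi:I\to I'$ with $q_{ij}=p_{\pi(i)\pi(j)}$ preserves Cartan matrices, because $q_{ij}^2=q_{ii}^{C_{ij}}$. If also $\mu_i=\nu_{\pi(i)}$, it induces an isomorphism $U_q^\mu(\g)\simeq U_p^\nu(\g')$, which we call a \emph{relabelling}.

There are isomorphisms $\sigma,\iota:U_q^\mu(\g)\to U_{q^{-1}}^\mu(\g)$ given by
\begin{align*}
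\sigma&:\ x^+_{i,r}\mapsto x^-_{i,r},&x^-_{i,r}&\mapsto-x^+_{i,r},&K_i&\mapsto K_i,&h_{i,m}&\mapsto h_{i,m},\\
\iota&:\ x^+_{i,r}\mapsto x^+_{i,-r},&x^-_{i,r}&\mapsto-x^-_{i,\mu_i-r},&K_i&\mapsto K_i^{-1},&h_{i,m}&\mapsto-h_{i,-m}.
\end{align*}
For $\mu=0$, such maps are used to pass between $q$ and $q^{-1}$ in \cite{HJ} and \cite[Appendix A]{P}. The composite $\sigma\iota$ is an automorphism of $U$.

Take $a,s_i,t_i\in\C^\times$, $n_i\in\Z$ and $\xi_i\in Q$ with $s_i^2a^{\mu_i}=1$ and $(\xi_i,\alpha_j)=(\xi_j,\alpha_i)$. The associated \emph{monomial automorphism} is
\begin{equation}\label{eq:monomial}
\begin{aligned}
x^+_{i,r}&\mapsto t_ia^rK^{\xi_i}x^+_{i,r+n_i},&K_i&\mapsto s_iK_i,\\
x^-_{i,r}&\mapsto s_it_i^{-1}a^rx^-_{i,r-n_i}K^{-\xi_i},\qquad&h_{i,m}&\mapsto a^mh_{i,m}.
\end{aligned}
\end{equation}
Examples are the translations $T_i$, which fix $H$ and send $x^\pm_{j,r}$ to $x^\pm_{j,r\pm\delta_{ij}}$. The most important one for us is defined on elements $u$ of weight $\beta$ by
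\begin{equation}\label{eq:tau}
\tau(u)=q^{-(\beta,\beta)}K^{2\beta}\,T^\mu(u),\qquad T^\mu=\prod_iT_i^{\mu_i}.
\end{equation}
It fixes $H$ pointwise, and $\tau^n(x^\pm_{i,r})\doteq K_i^{\pm2n}x^\pm_{i,r\pm n\mu_i}$.

\subsection{Bimodule structure and centralizers}\label{sec:bimod}

For $\gamma,\beta\in Q^+$, put $U_{\gamma,\beta}=U^-_{-\gamma}HU^+_\beta$. Then $U=\bigoplus U_{\gamma,\beta}$ as an $H$-bimodule, and $U_J$ is the sum of the terms with $\gamma,\beta\in Q_J^+$.

As a left $H$-module, $U_{\gamma,\beta}\simeq H\otimes U^-_{-\gamma}\otimes U^+_\beta$. Applying $\Upsilon\sigma$ to the second factor and $\Upsilon$ to the third, we embed it in the commutative domain
$$H\otimes\C(y_{i,b},z_{i,a}\mid i\in I,\ b\le\gamma_i,\ a\le\beta_i).$$
By \eqref{eq:Hx}, right multiplication by $h\in H$ becomes multiplication by $\rho(h)$, where $\rho=\rho_{\gamma,\beta}$ is the algebra map with
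\begin{equation}\label{eq:rho}
\begin{gathered}
\rho(K^\lambda)=q^{(\lambda,\gamma-\beta)}K^\lambda,\qquad
\rho(\tilde h_{i,m})=\tilde h_{i,m}-S_{i,m},\\
S_{i,m}=\sum_az_{i,a}^m-\sum_by_{i,b}^m.
\end{gathered}
\end{equation}
In particular, $h$ commutes with a nonzero element of $U_{\gamma,\beta}$ if and only if $\rho(h)=h$.

\begin{lem}\label{lem:central}
Let $J\subset I$. Let $Z_J$ be generated by the $K^\lambda$ with $\lambda\perp Q_J$ and the $\tilde h_{i,m}$ with $i\notin J$.
\begin{itemize}
\item[(i)] An element commuting with all $\psi_{i,m}$ lies in $H$.
\item[(ii)] An element of $H$ commuting with $x^+_{j,0}$ for all $j\in J$ lies in $Z_J$.
\item[(iii)] The center of $U_J$ is $Z_J$, and the centralizer of $Z_J$ in $U$ is $U_J$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that the element has a nonzero component in $U_{\gamma,\beta}$. Then $\rho$ fixes $\phi^+_{i,m}$ for all large $m$. We have $\rho(\phi_i^+(t))=\phi_i^+(t)g_i(t)$, where the coefficients of the power series $g_i$ involve only the variables $y,z$. The $\phi^+_{i,m}$ with $m\geq0$ are linearly independent, so $g_i=1$. Hence all $S_{i,1}$ vanish, and $\gamma=\beta=0$.

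(ii) Write the element as $\sum_\lambda K^\lambda f_\lambda$ with $f_\lambda\in\C[\tilde h_{i,m}]$. It is fixed by $\rho_{0,\alpha_j}$. Comparing terms of top degree in the $\tilde h_{i,m}$ gives $(\lambda,\alpha_j)=0$ whenever $f_\lambda\ne0$. So $f_\lambda$ is invariant under the translation $(\tilde h_{j,m})_m\mapsto(\tilde h_{j,m}-z^m)_m$ for each $z\in\C^\times$. The translations fixing a polynomial form a vector space, and the vectors $(z^m)_m$ span any finite set of coordinates. Thus $f_\lambda$ does not involve the $\tilde h_{j,m}$.

(iii) Clearly $Z_J$ commutes with $U_J$, so the first claim follows from (i) and (ii). For the second, $S_{i,1}=0$ only if $\beta_i=\gamma_i=0$.
\end{proof}

\section{The invariants $\Lambda^\pm$}\label{sec:Lambda}

We first define the invariants and the notion of dual in an arbitrary domain. We then compute the duals of the root generators and show how the invariants grow with the loop index. Fix a group homomorphism $\val:\C^\times\to\mathbb Q$ with $\val(q)>0$.

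\subsection{First properties}

Let $A$ be a domain and $a\in A$ a nonzero element. For a polynomial $P=\sum_{l=0}^Nc_lt^l$ of degree $N$, set
$$P_a(u)=\sum_lc_l\,a^lua^{N-l}.$$
Since $a$ can be cancelled, the polynomials with $P_a(u)=0$ form an ideal of $\C[t]$. We call $u$ \emph{$a$-split} if this ideal is generated by a nonzero polynomial whose roots are simple and nonzero. The set of these roots is denoted by $\Sp(a,u)$.

\begin{lem}\label{lem:split}\leavevmode
\begin{itemize}
\item[(i)] The $a$-split elements form a subalgebra, with
$$\Sp(a,u+u')\subset\Sp(a,u)\cup\Sp(a,u'),\qquad\Sp(a,uu')\subset\Sp(a,u)\Sp(a,u').$$
\item[(ii)] Let $\lambda\in\C^\times$. If $w=au-\lambda ua$ is $a$-split and $\lambda\notin\Sp(a,w)$, then $u$ is $a$-split and $\Sp(a,u)\subset\{\lambda\}\cup\Sp(a,w)$.
\end{itemize}
\end{lem}

\begin{proof}
Only the claim about products needs an argument. Let $P$ and $P'$ be the homogenized minimal polynomials of $u$ and $u'$. The linear map $\C[L,M,R]\to A$ sending $L^iM^jR^l$ to $a^iua^ju'a^l$ kills the ideal generated by $P(L,M)$ and $P'(M,R)$.

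At $R=1$, this ideal defines the reduced set of points $(L,M)=(\lambda\lambda',\lambda')$, where $\lambda\in\Sp(a,u)$ and $\lambda'\in\Sp(a,u')$. So it contains $R^nP''(L,R)$ for some $n$, where $P''$ has the distinct products $\lambda\lambda'$ as its simple roots. Hence $P''_a(uu')=0$.
\end{proof}

\begin{defn}
The element $a$ is \emph{tame} if every $u\in A$ is $a$-split and all the sets $\Sp(a,u)$ lie in one subgroup of $\C^\times$ on which $\val$ is injective. For $u\neq0$ we then put
\begin{gather*}
\Lambda^+(a,u)=\max\val\Sp(a,u),\qquad\Lambda^-(a,u)=\min\val\Sp(a,u),\\
d(a,u)=\Lambda^+(a,u)-\Lambda^-(a,u).
\end{gather*}
\end{defn}

Let $a$ be tame. The relations $P_a(u)=0$ give $a^Nu\in Aa$ and $ua^N\in aA$, so the powers of $a$ form an Ore set. The domain $A[a^{-1}]$ is graded by the eigenvalues of $u\mapsto aua^{-1}$, and $\Sp(a,u)$ is the set of eigenvalues occurring in $u$. We order eigenvalues by $\val$ and speak of the \emph{top} and \emph{bottom components of $u$ relative to $a$}.

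\begin{lem}\label{lem:recip}
Let $a,b$ be tame and $u\neq0$.
\begin{itemize}
\item[(i)] Let $b_*,u_*$ be the top components of $b,u$ relative to $a$, or else their bottom components. If $b_*u_*=\lambda u_*b_*$, then $\lambda\in\Sp(b,u)$.
\item[(ii)] We have $\Lambda^+(a,b)=-\Lambda^-(b,a)$.
\end{itemize}
\end{lem}

\begin{proof}
The corresponding extreme component of a relation $P_b(u)=0$ is $P(\lambda)u_*b_*^N=0$. This proves (i).

Now take $u=a$. If $b_*$ has eigenvalue $\theta$, then $b_*a=\theta^{-1}ab_*$. Hence both numbers $-\Lambda^\pm(a,b)$ lie in $[\Lambda^-(b,a),\Lambda^+(b,a)]$. Exchanging $a$ and $b$ gives (ii).
\end{proof}

\begin{defn}
For tame $a,b$, we write $a\dual b$ and call $b$ a \emph{dual} of $a$ if
\begin{itemize}
\item[--] the bottom component of $b$ relative to $a$ lies in $\C^\times a^{-1}$, and
\item[--] the top component of $a$ relative to $b$ lies in $\C^\times b^{-1}$.
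\end{itemize}
\end{defn}

\begin{lem}\label{lem:dual}\leavevmode
\begin{itemize}
\item[(i)] If $a\dual b$, then $\Lambda^+(b,u)=-\Lambda^-(a,u)$ for all $u\neq0$.
\item[(ii)] If $a\dual a_1$ and $b\dual b_1$, then $\Lambda^\pm(a_1,b_1)=\Lambda^\pm(a,b)$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:recip}(i) to bottom components relative to $a$. As $b_*\doteq a^{-1}$, it gives $-\Lambda^-(a,u)\le\Lambda^+(b,u)$. Applied to top components relative to $b$, it gives $-\Lambda^+(b,u)\geq\Lambda^-(a,u)$. This proves (i).

Using (i) and Lemma \ref{lem:recip}(ii) alternately, we get
$$\Lambda^+(a_1,b_1)=-\Lambda^-(a,b_1)=\Lambda^+(b_1,a)=-\Lambda^-(b,a)=\Lambda^+(a,b).$$
The equality for $\Lambda^-$ follows by exchanging $a$ and $b$ and using Lemma \ref{lem:recip}(ii).
\end{proof}

\subsection{Duals of the root generators}

We return to $A=U$.

\begin{prop}\label{prop:dual}
Every product of a unit and a root generator is tame, with spectra in $q^\Z$. For $i\in I$ and $n,r\in\Z$,
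$$K_i^nx^+_{i,r}\dual K_i^{-n-1}x^-_{i,-r}\qquad\text{and}\qquad K_i^nx^-_{i,r}\dual K_i^{1-n}x^+_{i,\mu_i-r}.$$
In particular, taking these duals twice sends $a=K_i^nx^\pm_{i,r}$ to a scalar multiple of $\tau(a)$.
\end{prop}

\begin{proof}
Put $e=x^+_{i,0}$, $x_m=x^+_{i,m}$ and $t=q_{ii}$. We first check that all generators are $e$-split, using Lemma \ref{lem:split}.

Relation \eqref{eq:quad} gives $x_1e=tex_1$ and
$$x_me-tex_m=tx_{m-1}x_1-x_1x_{m-1}.$$
By induction, $x_m$ is $e$-split with spectrum in $t^{\Z_{<0}}$ for $m>0$. Indeed, for $m\geq2$ the right side has spectrum in $t^{\Z_{\le-2}}$. Applying $\iota$, we see that $x_m$ is $e$-split with spectrum in $t^{\Z_{>0}}$ for $m<0$.

Next, $[e,h_{j,m}]\in\C x_m$ and $\Sp(e,K_j)=\{q_{ij}^{-1}\}$. Hence all elements of $H$ are $e$-split, and
\begin{equation}\label{eq:spphi}
\Sp(e,\phi^+_{i,m})\subset t^{\Z_{<0}},\qquad\Sp(e,\phi^-_{i,m})\subset t^{\Z_{>0}}.
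\end{equation}
So $1\notin\Sp(e,\psi_{i,s})$, and \eqref{eq:pm} shows that every $x^-_{j,s}$ is $e$-split. For $j\neq i$, the element $x^+_{j,s}$ is $e$-split by \eqref{eq:serre} with $r_1=\dots=r_N=0$. Thus $e$ is tame, with spectra in $q^\Z$. By translation and by $\sigma$, so is every root generator.

In $U[e^{-1}]$ we have
$$ex^-_{i,s}e^{-1}-x^-_{i,s}=\psi_{i,s}e^{-1}.$$
Moreover $\psi_{i,0}=K_i-\phi^-_{i,0}$ and $\psi_{i,\mu_i}=\phi^+_{i,\mu_i}-K_i^{-1}$. By \eqref{eq:spphi}, the bottom component of $x^-_{i,0}$ comes from the term $K_i$, and the top component of $x^-_{i,\mu_i}$ comes from the term $K_i^{-1}$. After translation, this gives the first two rows of the following table, up to nonzero scalars.
$$
\begin{array}{c|c|c|c}
\text{relative to}&\text{component}&\text{of}&\text{equals}\\ \hline
x^+_{i,r}&\text{bottom}&x^-_{i,-r}&K_i(x^+_{i,r})^{-1}\\
x^+_{i,r}&\text{top}&x^-_{i,\mu_i-r}&K_i^{-1}(x^+_{i,r})^{-1}\\
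x^-_{i,r}&\text{top}&x^+_{i,-r}&K_i(x^-_{i,r})^{-1}\\
x^-_{i,r}&\text{bottom}&x^+_{i,\mu_i-r}&K_i^{-1}(x^-_{i,r})^{-1}
\end{array}
$$
The last two rows come, through $\sigma$, from the same computation for $q^{-1}$. Top and bottom are exchanged there because $\val(q^{-1})<0$.

Finally, let $a$ be a root generator and $\kappa,\kappa'$ units. Conjugation by $\kappa$ commutes with conjugation by $a$ and is a scalar in $q^\Z$ on each weight space. So $\kappa a$ is tame. For a weight vector $u$, the components of $\kappa'u$ relative to $\kappa a$ are $\kappa'$ times those of $u$ relative to $a$, and all eigenvalues are multiplied by one constant. The first duality now follows from rows 1 and 3, and the second from rows 4 and 2.
\end{proof}

We record a consequence of the last paragraph. For a root generator $a$, units $\kappa,\kappa'$ and a nonzero weight vector $u$,
\begin{equation}\label{eq:dunit}
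d(\kappa a,\kappa'u)=d(a,u).
\end{equation}

\begin{example}
For $\g=\mathfrak{sl}_2$, dropping the node index, we get the chain
$$\cdots\dual x_0^+\dual K^{-1}x_0^-\dual K^2x^+_\mu\dual K^{-3}x^-_{-\mu}\dual K^4x^+_{2\mu}\dual\cdots.$$
It is periodic up to units exactly when $\mu=0$.
\end{example}

\subsection{Growth with the loop index}

\begin{prop}\label{prop:growth}
Suppose that $u\in U$ has a nonzero component in some $U_{\gamma,\beta}$ with $\beta_i>0$. Then $d(x^+_{i,s},u)\to\infty$ as $|s|\to\infty$. The same holds for $x^-_{i,s}$ if instead $\gamma_i>0$.
\end{prop}

\begin{proof}
We treat $e=x^+_{i,s}$. The other case is symmetric, with $e$ moved to the left in Step 2. It suffices to show that, for fixed $N$ and large $|s|$, the elements $e^lue^{N-l}$ with $0\le l\le N$ are linearly independent. Then $\Sp(e,u)\subset q^\Z$ has more than $N$ elements.

\emph{Step 1: the case $u=E\in U^+_\beta$.} The function $\Upsilon(e^lEe^{N-l})$ is a sum over the choices of $N$ variables $w_1,\dots,w_N$ of colour $i$. Let $z$ range over the remaining variables. The summand for one choice is
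$$(w_1\cdots w_N)^s\,\Upsilon(E)\prod_{a,z}\zeta(z,w_a)\cdot G_l,$$
where
$$G_l=\Sym_w\Big[\prod_{a\le l}g(w_a)\prod_{a<b}\zeta(w_a,w_b)\Big],\qquad g(w)=\prod_z\frac{\zeta(w,z)}{\zeta(z,w)}.$$
Only the first factor depends on $s$. After clearing denominators, the summands for different choices therefore involve disjoint sets of monomials once $|s|$ is large. So it is enough to prove that $G_0,\dots,G_N$ are linearly independent.

Put $t=q_{ii}$ and specialize $w_a=t^{-a}w$. Then $\zeta(w_{a+1},w_a)=0$, so only the identity permutation contributes. Thus $G_l$ becomes a nonzero multiple of $\prod_{a=1}^lg(t^{-a}w)$. Since $\beta_i>0$, one of the variables $z$ has colour $i$, and it contributes the factor $(tw-z)/(w-tz)$ to $g$. For $l\geq1$, the $l$-th product then has a pole at $w=t^{l+1}z$, while the earlier products do not. This proves independence.

\emph{Step 2: the general case.} Write $u=\sum_\beta u_\beta$ with $u_\beta\in U^-HU^+_\beta$. Choose $\beta$ maximal among the weights with $\beta_i>0$ and $u_\beta\neq0$. Expand $u_\beta=\sum FfE_{F,f}$, where $F$ runs over a basis of $U^-$ and $f$ over the monomials of $H$. Choose $(F,f)$ with $E=E_{F,f}\neq0$ and $f$ of maximal degree in the $h_{j,m}$.

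Now put $e^lue^{N-l}$ in triangular form. Moving $e$ past $U^-$ creates extra terms with fewer factors $e$. By maximality of $\beta$, these do not contribute to $U^-HU^+_{\beta+N\alpha_i}$. Moving $e$ past a monomial of $H$ rescales it and creates extra terms of lower degree. So the coefficient of $Ff$ in weight $\beta+N\alpha_i$ is a nonzero multiple of $e^lEe^{N-l}$, and Step 1 applies.
\end{proof}

\section{Isomorphisms between shifted quantum affine algebras}\label{sec:iso}

We now prove the three theorems. Fix an isomorphism $U_p^\nu(\g')\to U=U_q^\mu(\g)$ and regard it as a second presentation of $U$. Objects attached to the second presentation carry a prime. Put
$$J=\{j\in I\mid\mu_j=0\},\qquad J'=\{l\in I'\mid\nu_l=0\}.$$

As $p$ and $q$ are nonzero in $\C^\times\otimes_\Z\mathbb Q$, we can choose $\val$ with $\val(q)>0$ and $\val(p)\neq0$. Composing with $\sigma$ if necessary, we assume $\val(p)>0$. Section \ref{sec:Lambda} then applies to both presentations, and their roles are symmetric.

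By Lemma \ref{lem:units}, the two presentations have the same weight spaces. We use this to identify the groups $Q$ and $Q'$.

\subsection{The subalgebra of the unshifted nodes}

The next proposition compares the two presentations.

\begin{prop}\label{prop:compare}
Let $a$ be a root generator of the first presentation and $b$ one of the second. Then $\Lambda^\pm(\tau^na,\tau'^nb)=\Lambda^\pm(a,b)$ for all $n\in\Z$.
\end{prop}

\begin{proof}
Tameness and the relation $\dual$ depend only on the algebra $U$ and on $\val$. Apply Proposition \ref{prop:dual} in each presentation, and use Lemma \ref{lem:dual}(ii) twice to pass from $n$ to $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
Let $u$ be either some $x'^\pm_{l,r}$ with $l\in J'$, or a nonzero $\psi'_{l,m}$ with $l\in I'$. We claim that $d(\tau^na,u)$ is bounded in $n$ for each root generator $a$.

In the first case, $\tau'^nu$ is a unit times $u$. The claim then follows from Proposition \ref{prop:compare} and \eqref{eq:dunit}. In the second case,
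$$u=\tau'^nu=[\tau'^nx'^+_{l,m},\,\tau'^nx'^-_{l,0}],$$
and the claim follows from Proposition \ref{prop:compare} and Lemma \ref{lem:split}(i).

By \eqref{eq:dunit}, the numbers $d(x^\pm_{i,n\mu_i},u)$ are therefore bounded in $n$. Proposition \ref{prop:growth}, applied to each $i\notin J$, shows that $u\in U_J$.

Hence $Z_J$ commutes with all these elements $u$. Lemma \ref{lem:central}(i) and (ii), in the second presentation, give $Z_J\subset Z'_{J'}$. By symmetry $Z_J=Z'_{J'}$. Taking centralizers yields $U_J=U'_{J'}$.
\end{proof}

Write $Z=Z_J=Z'_{J'}$. We also have $Q_J=Q'_{J'}$, since this is the set of weights of $U_J$. For $i\notin J$, put
$$X_i^\pm=\sum_rU_J\,x^\pm_{i,r}\,U_J.$$
Thus $X_i^+$ is the sum of the $U_{\gamma,\beta}$ with $\gamma\in Q_J^+$ and $\beta\in\alpha_i+Q_J^+$, and similarly for $X_i^-$.

Let $z_i$ be the operator $\pm\ad\tilde h_{i,1}$ on $X_i^\pm$. It raises the index of the generator of colour $i$ by one, so it is the restriction of $T_i^{\pm1}$. By \eqref{eq:rho}, left and right multiplication by $Z$ generate the Laurent polynomial ring $Z[z_i^{\pm1}]$ of operators on $X_i^\pm$.

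\begin{lem}\label{lem:levelone}
There are a bijection $\pi:I\setminus J\to I'\setminus J'$, signs $\eps_i,\eta_i$ and scalars $a_i\in\C^\times$ such that
$$X_i^\pm=X'^{\,\pm\eps_i}_{\pi(i)},\qquad z_i=a_i(z'_{\pi(i)})^{\eta_i}\ \text{ on both }X_i^+\text{ and }X_i^-.$$
Moreover, each $\tilde h_{i,m}$ with $i\notin J$ is a polynomial over $\C$ in the $\tilde h'_{l,s}$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of $u\in U$ with the following property: for all $h_1,h_2\in Z$, there is a nonzero $P\in Z[t_1,t_2]$ with $P(\ad h_1,\ad h_2)u=0$. Here the coefficients act by left multiplication.

On $U_{\gamma,\beta}$, the operator $\ad h$ is multiplication by $h-\rho(h)$. For $h\in Z$, this is a Laurent polynomial over $Z$ in the variables whose colour is not in $J$. If there is at most one such variable, any two of these operators are algebraically dependent over $Z$. If there are at least two, then two of the $S_{i,m}$ are algebraically independent: take $S_{i,1},S_{j,1}$ for distinct colours, and $S_{i,1},S_{i,2}$ for a repeated colour. Therefore
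$$\mathcal F=U_J\oplus\bigoplus_{i\notin J}(X_i^+\oplus X_i^-).$$
This is the decomposition of $\mathcal F$ by weights modulo $Q_J$. It is thus the same for both presentations, which gives $\pi$ and the $\eps_i$.

Put $l=\pi(i)$. On $X_i^+$ we have $Z[z_i^{\pm1}]=Z[z_l'^{\pm1}]$. Hence $z_i=a_iz_l'^{\eta_i}$ for a unit $a_i\in Z$ and a sign $\eta_i$.

Write $\tilde h_{i,m}=\sum_\lambda K'^\lambda f_\lambda$, where $\lambda$ is orthogonal to $Q'_{J'}$ and $f_\lambda$ is a polynomial in the $\tilde h'$. Suppose $f_\lambda\neq0$ for some $\lambda\neq0$. Choose $j\notin J$ with $(\lambda,\alpha'_{\pi(j)})'\neq0$, and compute $\ad\tilde h_{i,m}$ on $X_j^+$ in the second presentation. By \eqref{eq:rho}, the top degree part of the coefficient of $K'^\lambda$ is a nonzero multiple of that of $f_\lambda$. So this operator has a nonzero constant term in $z'_{\pi(j)}$. But it equals $\delta_{ij}z_j^m$, which has none. This proves the last claim, and it follows that $a_i\in\C^\times$.

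Finally, $\tilde h_{i,1}-\eps_ia_i\tilde h'_{l,\eta_i}$ commutes with $U_J$ and with every $X_j^+$. It is a scalar by Lemma \ref{lem:central}(ii), because $Z_I=\C$. Hence $z_i=a_iz_l'^{\eta_i}$ on $X_i^-$ too.
\end{proof}

\subsection{Shifts with no vanishing coordinate}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Here $J=\emptyset$. Then $U'_{J'}=H$ is commutative, so $J'=\emptyset$ and $H'=H$. Each $X_i^\pm$ is free of rank one over $H[z_i^{\pm1}]$, and two generators differ by a unit of this ring. Lemma \ref{lem:levelone} therefore gives
\begin{equation}\label{eq:xform}
x^\pm_{i,r}=\kappa_i^\pm a_i^r\,x'^{\,\pm\eps_i}_{\pi(i),\,\eta_ir+n_i^\pm}
\end{equation}
for some units $\kappa_i^\pm\in H$ and integers $n_i^\pm$.

Fix $i$, and put $l=\pi(i)$, $\eta=\eta_i$ and $N=n_i^++n_i^-$. Substitute \eqref{eq:xform} in $\psi_{i,m}=[x^+_{i,m},x^-_{i,0}]$ and move the units to the left. The result lies in $H'$, so the two products of root generators must carry the same coefficient. Thus
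\begin{equation}\label{eq:psiform}
\psi_{i,m}=\kappa\,a_i^m\,\psi'_{l,\eta m+N}\qquad(m\in\Z)
\end{equation}
for a unit $\kappa\doteq\kappa_i^+\kappa_i^-$.

Grade $H'$ by $\deg K'^\lambda=\lambda$ and $\deg h'_{j,m}=0$. By Lemma \ref{lem:levelone}, the $h_{i,m}$ have degree $0$. So $\phi^\pm_{i,m}$ is homogeneous of degree $\pm\deg K_i$. Taking $m\gg0$ and $m\ll0$ in \eqref{eq:psiform} gives $\pm\deg K_i=\deg\kappa\pm\eta\alpha'_l$. Hence $\kappa$ is a scalar and $\deg K_i=\eta\alpha'_l$. Separating degrees in \eqref{eq:psiform}, we get
\begin{equation}\label{eq:phiform}
\phi^\pm_{i,m}=\eta\kappa\,a_i^m\,\phi'^{\,\pm\eta}_{l,\eta m+N}\qquad(m\in\Z).
\end{equation}
Now $\phi^+_{i,m}\neq0$ exactly for $m\geq0$, and $\phi^-_{i,m}\neq0$ exactly for $m\le\mu_i$. Comparing with the right side gives $\mu_i=\nu_l$, with $N=0$ if $\eta=1$ and $N=\nu_l$ if $\eta=-1$. It follows that
$$K_i\doteq K_l'^{\,\eta},\qquad h_{i,m}=\eta\,a_i^m\,h'_{l,\eta m}.$$

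The first relation in \eqref{eq:Hx} now gives $q_{ij}=p_{\pi(i)\pi(j)}^{\eta_i\eps_j}$. Taking $i=j$ and applying $\val$, we find $\eps_i=\eta_i$. For adjacent $i$ and $j$, the second relation gives $[h_{i,1},x^+_{j,0}]\doteq x^+_{j,1}$. Comparing loop indices through \eqref{eq:xform} yields $\eta_i=\eta_j$. Since the Dynkin diagram is connected, all the signs $\eps_i,\eta_i$ are equal.

Composing with $\sigma\iota$ if necessary, and with a relabelling, we may assume that these signs are $+1$, that $\pi$ is the identity and that $p_{ij}=q_{ij}$. The relation for $[h_{i,1},x^+_{j,0}]$ then gives $a_i=a_j$ for adjacent nodes. So all $a_i$ equal one scalar $a$.

Formulas \eqref{eq:xform} and \eqref{eq:phiform} now have the shape \eqref{eq:monomial}. The condition $s_i^2a^{\mu_i}=1$ follows from $\phi^+_{i,0}\phi^-_{i,\mu_i}=1$. The condition $(\xi_i,\alpha_j)=(\xi_j,\alpha_i)$ follows from $[x^+_{i,0},x^-_{j,0}]=0$ for $i\neq j$.
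\end{proof}

\begin{cor}\label{cor:group}
Assume that all $\mu_i$ are nonzero, and let $n=|I|$. Let $\Gamma_\mu$ be the group of diagram automorphisms fixing $\mu$, and $M$ the group of monomial automorphisms. There are exact sequences
$$1\to M\to\Aut U_q^\mu(\g)\to\Z/2\times\Gamma_\mu\to1,\qquad 1\to D\to M\to\Z^{n(n+3)/2}\to1,$$
where $D=\{(a,s_i,t_i)\in(\C^\times)^{2n+1}\mid s_i^2a^{\mu_i}=1\text{ for all }i\}$.
\end{cor}

\begin{proof}
The first surjection records the common sign $\eta_i$ and the permutation $\pi$. The second records $(n_i)\in\Z^n$ and the self-adjoint endomorphism $\alpha_i\mapsto\xi_i$ of $Q$. Such endomorphisms form a lattice of rank $n(n+1)/2$.
\end{proof}

\subsection{Arbitrary shifts}

We now drop the assumption on $J$. We recover the bilinear form first, then the root system, and finally the shift.

\begin{lem}\label{lem:form}
We have $|\mu_i|=|\nu_{\pi(i)}|$ for $i\notin J$. Moreover $K'^\beta\doteq K^\beta$ and $q^{(\alpha,\beta)}=p^{(\alpha,\beta)'}$ for all $\alpha,\beta\in Q$.
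\end{lem}

\begin{proof}
Let $l\in I'$, $b=x'^+_{l,0}$ and $\kappa=K_l'^2K^{-2\alpha'_l}$. Put $b_n=\tau^{-n}\tau'^nb$. By Proposition \ref{prop:compare}, the numbers $\Lambda^\pm(a,b_n)$ do not depend on $n$, for every root generator $a$ of the first presentation.

If $l\in J'$, then $b\in U_J$ is fixed by $T^\mu$. So \eqref{eq:tau} gives $b_n\doteq\kappa^nb$.

If $l=\pi(i)$, then $b\in X_i^{\eps_i}$, where $T^\mu$ acts as $z_i^{\eps_i\mu_i}$. Lemma \ref{lem:levelone} gives
$$b_n\doteq\kappa^nz_i^{nm}b,\qquad m=\eta_i\nu_l-\eps_i\mu_i.$$
By \eqref{eq:dunit} and translation, $d(x^{\eps_i}_{i,0},b_n)=d(x^{\eps_i}_{i,-nm},b)$. This is bounded, so Proposition \ref{prop:growth} forces $m=0$. The first claim follows, and again $b_n\doteq\kappa^nb$.

In both cases, write $\kappa\doteq K^\xi$. Then
$$\Lambda^+(x^+_{j,0},b_n)=\Lambda^+(x^+_{j,0},b)-n(\xi,\alpha_j)\val(q)$$
for all $j$, so $\xi=0$. Hence $K'_l\doteq K^{\alpha'_l}$ for all $l$, and so $K'^\beta\doteq K^\beta$ for all $\beta$. Conjugating a vector of weight $\alpha$ gives the last claim.
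\end{proof}

Applying $\val$ shows that the two forms are positive multiples of each other. They therefore define the same reflections.

\begin{lem}\label{lem:roots}
We have $\Delta'=\Delta$ in $Q$.
\end{lem}

\begin{proof}
It suffices to show that each $\beta=\alpha'_l$ lies in $\Delta$. Then $W'\subset W$ and $\Delta'\subset\Delta$, and equality follows by symmetry.

\emph{Case 1: $l\in J'$.} We use weights of finite-dimensional modules, as is done in finite type in \cite{W}. Let $\omega\in Q_J$ be dominant for $\Delta_J$. The quantum loop algebra of the subdiagram $J$ has a finite-dimensional type $1$ module $V$ of highest weight $\omega$ \cite{CP}. The vertices of its weight polytope form the orbit $W_J\omega$.

By Theorem \ref{thm:known}(i) and (iv), the algebra $U_J$ is obtained from this loop algebra by adjoining the central variables $\tilde h_{i,m}$ and the units $K_i$, for $i\notin J$. Let the former act on $V$ by $0$, and let $K_i$ act on weight $\xi$ by $q^{(\alpha_i,\xi)}$. This makes $V$ a $Q$-graded $U_J$-module.

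The elements $x'^\pm_{l,0}$ and $K'_l$ of $U_J$ satisfy the relations of quantum $\mathfrak{sl}_2$, up to rescaling $x'^-_{l,0}$. By Lemma \ref{lem:form}, we have $K'_l=cK^\beta$ for a scalar $c$. The case $\omega=0$ shows that $c^2=1$. So $K'_l$ acts on weight $\xi$ by $\pm p^{(\beta,\xi)'}$, and the weights of $V$ are stable under the reflection $s_\beta$. Hence $s_\beta\omega\in W_J\omega$.

Finitely many proper subspaces cannot contain all dominant $\omega$. So $s_\beta$ agrees on $Q_J$ with an element of $W_J$. Thus $\beta\in Q_J$ is proportional to a root. Both are primitive vectors of $Q$, so $\beta\in\Delta$.

\emph{Case 2: $l=\pi(i)$.} Let $\mathfrak a$ be the ideal of $U_J$ generated by its vectors of nonzero weight. We claim that the weight polytope of the left $U_J$-module $N=X_i^+/X_i^+\mathfrak a$ has vertex set $W_J\alpha_i$.

Moving the $x^-_{j,r}$ with $j\in J$ to the right shows that the weights of $N$ lie in $\alpha_i+Q_J^+$. So $x^-_{j,0}$ acts locally nilpotently for $j\in J$. The same holds for $e=x^+_{j,0}$, since a relation $P_e(u)=0$ puts $e^{\deg P}u$ in $X_i^+e$. Also $K_j-K_j^{-1}\in\mathfrak a$, so $K_j^2$ acts on weight $\xi$ by $q^{2(\alpha_j,\xi)}$. The set of weights of $N$ is therefore $W_J$-stable. Being contained in $\alpha_i+Q_J^+$, it lies in the convex hull of $W_J\alpha_i$.

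It remains to see that $\alpha_i$ is a weight. Let $L$ be the simple lowest weight $U$-module whose generator $v$ is killed by all $x^-_{j,r}$ and $h_{j,m}$ and fixed by all $K_j$. Then $\psi_{j,m}v=(\delta_{m,0}-\delta_{m,\mu_j})v$. For $j\in J$, the vector $x^+_{j,r}v$ is killed by all negative root generators, so it vanishes in $L$. Hence $\mathfrak av=0$. But $x^-_{i,0}x^+_{i,0}v=-v$, so $x^+_{i,0}\notin X_i^+\mathfrak a$. This proves the claim.

By $\sigma$, the corresponding vertex set for $X_i^-$ is $-W_J\alpha_i$. Applying the claim in both presentations to $X_i^{\eps_i}=X'^+_l$, we get $\beta\in\eps_iW_J\alpha_i\subset\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The conditions are sufficient by Section \ref{sec:standard}. For necessity, we keep the notation above. Let $\Pi$ and $\Pi'$ be the two bases of $\Delta=\Delta'$.

For $i\notin J$, we have $\alpha_i\equiv\eps_i\alpha'_{\pi(i)}$ modulo $Q_J$. The highest root for $\Pi$ has positive coefficients, and its coefficients in $\Pi'$ have a single sign. So all $\eps_i$ equal one sign $\eps$. If $J=I$, put $\eps=1$.

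The set $\{\eps\alpha'_l\}_{l\in J'}$ is a base of $\Delta\cap Q_J$. Choose $w\in W_J$ taking it to $\{\alpha_j\}_{j\in J}$. For $i\notin J$, the root $w\eps\alpha'_{\pi(i)}$ is congruent to $\alpha_i$ modulo $Q_J$, so it is positive. The base $w\eps\Pi'$ thus consists of positive roots, and it equals $\Pi$. Hence $\pi$ extends to a bijection $I\to I'$ with $w\eps\alpha'_{\pi(i)}=\alpha_i$ for all $i$. Lemma \ref{lem:form} gives
$$q_{ij}=p_{\pi(i)\pi(j)}\qquad\text{and}\qquad|\mu_i|=|\nu_{\pi(i)}|.$$

We next compare the signs of the shifts. For $i\notin J$, the subalgebra $U_{J\cup\{i\}}$ is generated by $U_J$ and $X_i^\pm$. So it equals $U'_{J'\cup\{\pi(i)\}}$. We show that it has a one-dimensional module exactly when $\mu_i>0$.

Such a module is killed by $\psi_{i,0}=[x^+_{i,0},x^-_{i,0}]$. If $\mu_i<0$, this element is the unit $K_i$, so no such module exists. If $\mu_i>0$, choose a character of $H$ sending both $\phi_i^\pm(z)$ to $1+z^{\mu_i}$, and both $\phi_j^\pm(z)$ to $1$ for $j\in J$. As in the proof of Lemma \ref{lem:roots}, the generator of the associated simple lowest weight module spans a one-dimensional $U_{J\cup\{i\}}$-module. Therefore $\mu_i=\nu_{\pi(i)}$. Undoing the possible use of $\sigma$ at the start of this section accounts for the sign $\delta$.

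Finally, consider the algebras with free central units $c_i=\phi^+_{i,0}\phi^-_{i,\mu_i}$. The proof of Lemma \ref{lem:units} shows that their central units are the nonzero scalar multiples of Laurent monomials in the $c_i$. An isomorphism thus sends the ideal $(c_i-1)_{i\in I}$ to an ideal $(c'_l-\gamma_l)_{l\in I'}$ with $\gamma_l\in\C^\times$. Rescaling $K'_l$ and $x'^+_{l,r}$ by a square root of $\gamma_l$ identifies the second quotient with $U_p^\nu(\g')$. So the conditions are necessary for these algebras too. They are sufficient because $\sigma$ and the relabellings lift.
\end{proof}

On $U_J$, the automorphism $\tau$ only multiplies weight vectors by units. Proposition \ref{prop:compare} therefore gives no control over the position of $H$ inside $U_J$, and the following question remains.

\begin{question}
When $J\neq\emptyset$, is $\Aut U_q^\mu(\g)$ generated by the automorphisms of Section \ref{sec:standard} together with braid symmetries attached to the nodes of $J$?
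\end{question}

\end{document}
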